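\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A sharp bound on domination in partitioned graphs of minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the vertex set of an $n$-vertex graph is split into two parts, and let $\gamma_i$ be the least number of vertices of the graph needed to dominate the $i$-th part. Tuza and Vestergaard conjectured in 2002 that $\gamma_1+\gamma_2 \le 4n/(\delta+3)$ for graphs of minimum degree $\delta \le 5$. For $\delta \le 4$ this follows from a theorem of Chv\'atal and McDiarmid. We settle the remaining case: if the minimum degree is at least $5$, then $\gamma_1+\gamma_2 \le n/2$. This is best possible, and we determine all cases of equality. The bound comes from a stronger result, also sharp: in such a graph, any set $W$ of vertices can be dominated by at most $(n+2|W|)/8$ vertices. For $\delta=3$ and $\delta=4$ we obtain bounds that are smaller than the conjectured ones.
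\end{abstract}

\section{Introduction}
All graphs considered here are finite and simple. The \emph{closed neighborhood} $N[v]$ of a vertex $v$ in a graph $G$ consists of $v$ and its neighbors. For $W \subseteq V(G)$ we put $N[W]=\bigcup_{v \in W} N[v]$, and we write $G[W]$ for the subgraph induced on $W$. A set $D$ \emph{dominates} $W$ if $W \subseteq N[D]$. Let
\[ \gamma(W)=\min\{|D| : D \subseteq V(G),\ D \textrm{ dominates } W\}. \]
The set $D$ is not required to lie in $W$. In particular, $\gamma(V(G))$ is the usual domination number of $G$.

Given a partition $V_1,V_2$ of $V(G)$, we are interested in the cost $\gamma(V_1)+\gamma(V_2)$ of dominating the two parts separately. A vertex that is used for both parts is paid for twice. Tuza and Vestergaard~\cite{TV} studied how large this cost can be in terms of the order and the minimum degree $\delta$. They showed that for large $\delta$, the worst cost per vertex has order of magnitude $(\log \delta)/\delta$. For small $\delta$ they proposed the following.

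\begin{conjecture}[{\cite{TV}}] \label{con:TV}
Let $G$ be a graph on $n$ vertices with minimum degree $\delta$, where $1 \le \delta \le 5$. Then every partition $V_1,V_2$ of $V(G)$ satisfies
\[ \gamma(V_1)+\gamma(V_2) \le \frac{4n}{\delta+3}. \]
\end{conjecture}

The standard approach to such bounds goes through hypergraphs. A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ of vertices and a family $E$ of non-empty subsets of $V$, its edges. It is $k$-\emph{uniform} if all edges have size $k$. The \emph{transversal number} $\tau(H)$ is the least size of a set of vertices that meets every edge.

\begin{theorem}[Chv\'atal and McDiarmid~\cite{CM}] \label{thm:CM}
Let $H$ be a $k$-uniform hypergraph, $k \ge 2$, with $n$ vertices and $m$ edges. Then
\[ \tau(H) \le \frac{n+\lfloor k/2 \rfloor m}{\lfloor 3k/2 \rfloor}. \]
\end{theorem}

To apply this, put $k=\delta+1$ and choose a $k$-subset of $N[u]$ for each $u \in V_i$. Any set that meets all the chosen subsets dominates $V_i$. Adding the resulting bounds for $i=1,2$, we see that $(\gamma(V_1)+\gamma(V_2))/n$ is at most
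\[ 1, \quad \frac34, \quad \frac23, \quad \frac47, \quad \frac59 \qquad \textrm{for } \delta=1,2,3,4,5, \textrm{ respectively.} \]
This verifies Conjecture~\ref{con:TV} for $\delta \le 4$. (For $\delta=2$ the best constant is known to be $\frac23$; see Henning and Vestergaard~\cite{HV}.) For $\delta=5$ the conjectured constant is $\frac12$. The estimate of Henning and Yeo~\cite{HY21} for $6$-uniform hypergraphs lowers $\frac59$ to about $0.545$, and we are not aware of any better bound. We close this gap by proving the following.

\begin{theorem} \label{thm:main}
Let $G$ be a graph with minimum degree at least $5$, and let $W \subseteq V(G)$. Then
\[ \gamma(W) \le \frac{|N[W]|+2|W|}{8}. \]
\end{theorem}

Summing this over the parts of a partition gives a bound for any number of parts. The case of two parts completes the proof of Conjecture~\ref{con:TV}.

\begin{corollary} \label{cor:parts}
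Let $G$ be a graph on $n$ vertices with minimum degree at least $5$. Every partition $V_1,\ldots,V_q$ of $V(G)$ satisfies $\sum_{i=1}^q \gamma(V_i) \le \frac{q+2}{8}n$. In particular, for $q=2$ we have
\[ \gamma(V_1)+\gamma(V_2) \le \frac n2. \]
\end{corollary}

The first two examples below show that Theorem~\ref{thm:main} and the two-part bound are sharp. The third shows that the theorem depends on the graph structure.

\begin{example}[Two $4$-cycles] \label{ex:eight}
Take disjoint $4$-cycles with vertex sets $A$ and $B$, and add all edges between $A$ and $B$ except for those of a perfect matching. The resulting graph is $5$-regular and has $8$ vertices. (Depending on the matching, its complement is an $8$-cycle or a pair of $4$-cycles.) Every closed neighborhood misses one vertex of $A$ and one vertex of $B$. Hence $\gamma(A)=\gamma(B)=2$, and $\gamma(A)+\gamma(B)=\frac n2$.
\end{example}

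\begin{example} \label{ex:mix}
Take $i$ copies of $K_6$ and $j$ copies of a graph from Example~\ref{ex:eight}, all disjoint. Let $W$ contain one vertex from each $K_6$ and the set $A$ from each of the other copies. Then $n=6i+8j$, $|W|=i+4j$, and $\gamma(W)=i+2j=\frac18(n+2|W|)$. Adding edges between vertices outside $W$ does not change $\gamma(W)$, so the graph can be made connected. Thus Theorem~\ref{thm:main} is attained for every rational value of $|W|/n$ between $\frac16$ and $\frac12$.
\end{example}

\begin{example} \label{ex:tri}
Let $X,Y,Z$ be disjoint sets of size $3$. The $6$-uniform hypergraph with edges $X \cup Y$, $Y \cup Z$, $Z \cup X$ has $n=9$, $m=3$ and $\tau=2>\frac18(n+2m)$. So the analog of Theorem~\ref{thm:main} for arbitrary $6$-uniform hypergraphs is false.
\end{example}

The case $\delta=5$ of Conjecture~\ref{con:TV} would also follow from the inequality $\tau \le \frac16(n+m)$ for all $6$-uniform hypergraphs. We do not prove that inequality here. Its $3$-regular case, a second conjecture from~\cite{TV}, was proved by Henning, L\"owenstein and Yeo~\cite{HLY}.

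Our proof reduces Theorem~\ref{thm:main} to a covering problem in which all sets have size at most $3$. A theorem of Gallai type then leaves only one difficult case, where $|W|$ is odd and $\gamma(W)=\frac12(|W|+1)$. We handle it by an inequality between integral and fractional covers (Proposition~\ref{pro:frac}), in which sets of size $1$ earn a discount. The graph structure provides one such set, and this turns out to be enough. The earlier result closest to Proposition~\ref{pro:frac} is the theorem of Berger and Holzman~\cite{BH} that the integrality gap for sets of size at most $3$ is at most $\frac32$. They too isolate an odd case, and control it by the fractional weight of the small sets. Our argument for the proposition counts the edges in a basic solution of a linear program, in the spirit of F\"uredi~\cite{Fu}.

Section~2 collects the tools, and Section~3 contains the proof of Theorem~\ref{thm:main}. In Section~4 we show that Example~\ref{ex:eight} accounts for all cases of equality in the two-part bound. In Section~5 we improve on Conjecture~\ref{con:TV} for $\delta=3$ and $\delta=4$.

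\section{Preliminaries}
From now on, every vertex of a hypergraph is assumed to lie in some edge. The \emph{degree} of a vertex is the number of edges containing it. Edges of size $1$, $2$ and $3$ are called \emph{singletons}, \emph{pairs} and \emph{triples}. A hypergraph is \emph{connected} if its vertex set cannot be split into two non-empty parts so that no edge meets both.

\subsection{Edge covers}
For a hypergraph $H=(V,E)$, let $\rho(H)$ be the least number of edges whose union is $V$. If $V=\emptyset$ then $\rho(H)=0$. For $U \subseteq V$, the hypergraph $H-U$ has vertex set $V \setminus U$, and its edges are the non-empty sets of the form $e \setminus U$ with $e \in E$.

A function $f:E \to \mathbb{R}_{\ge 0}$ is an \emph{exact fractional edge cover} if $\sum_{e \ni v} f(e)=1$ for each $v \in V$. We write $|f|$ for its total weight, and $|f|_1$ for the total weight of the singletons. Such a function induces an exact fractional edge cover of $H-U$, in which an edge $e'$ receives the sum of the weights $f(e)$ with $e \setminus U=e'$.

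Domination is a special case of edge covering. For a set $W$ of vertices in a graph $G$, let $H_W$ be the hypergraph on $W$ whose edges are the non-empty sets $N[z] \cap W$, $z \in V(G)$. Then
\[ \gamma(W)=\rho(H_W), \qquad H_W-U=H_{W \setminus U} \quad \textrm{for } U \subseteq W. \]

We need the following consequence of Theorem~\ref{thm:CM}. It is extended to all degrees in~\cite{BH}.

\begin{lemma} \label{lem:reg}
If $H=(V,E)$ is $3$-uniform and all its degrees are $3$, then $\rho(H) \le \frac12|V|$.
\end{lemma}
\begin{proof} We have $|E|=|V|$. Consider the hypergraph on the vertex set $E$ whose edges are the sets $\{e \in E: v \in e\}$, $v \in V$. It is $3$-uniform, it has at most $|V|$ edges, and its transversal number is $\rho(H)$. Theorem~\ref{thm:CM} with $k=3$ gives $\rho(H) \le \frac14(|E|+|V|)=\frac12|V|$.
\end{proof}

\subsection{Two bounds by half the number of vertices}
A hypergraph $H$ is \emph{critical} if $\rho(H-\{v\})<\rho(H)$ for every vertex $v$. The next result is Seb\H{o}'s extension~\cite{Se} of a theorem of Gallai~\cite{Ga} on color-critical graphs. It is stated in~\cite{Se} for hypergraphs that are closed under taking subsets of edges. Adding these subsets affects neither $\rho$, nor connectivity, nor criticality.

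\begin{theorem}[{\cite{Se}}] \label{thm:crit}
If $H=(V,E)$ is a connected critical hypergraph, then $\rho(H) \le \frac12(|V|+1)$.
\end{theorem}

We also use the classical bound of Ore on the domination number.

\begin{theorem}[{\cite{Ore}}] \label{thm:Ore}
A graph with no isolated vertex has a dominating set consisting of at most half of its vertices.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
The main work goes into the following statement about hypergraphs.

\begin{proposition} \label{pro:frac}
Let $H=(V,E)$ be a hypergraph whose edges have size at most $3$, and let $f$ be an exact fractional edge cover of $H$. Then
\[ \rho(H) \le |f|+\frac{|V|-|f|_1}{6}. \]
\end{proposition}

Since $|V|=\sum_{e \in E}|e|f(e)$, the right-hand side charges $1$, $\frac43$ and $\frac32$ per unit of weight on singletons, pairs and triples, respectively. The bound in~\cite{BH} charges $\frac32$ for all three. Without the term $|f|_1$, the proposition is a fractional, dual form of the inequality $\tau \le \frac nk+\frac m6$ for $k$-uniform hypergraphs of maximum degree at most $3$. Henning and Yeo asked about that inequality in~\cite{HY13}, and proved it for $k=4$ in~\cite{HY16}. It would not suffice for our argument, where the term $|f|_1$ is what excludes Example~\ref{ex:tri} and its relatives.

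We first derive Theorem~\ref{thm:main} from the proposition. The proposition itself is proved in Subsections~3.2 and~3.3.

\subsection{Deducing Theorem~\ref{thm:main} from Proposition~\ref{pro:frac}}
The next lemma is stated with general coefficients, so that it can be used again in Section~5.

\begin{lemma} \label{lem:min}
Let $G$ be a graph with minimum degree at least $k-1$, where $k \ge 2$. Let $a,b,c$ be positive numbers with $a+4b \ge c$. Suppose that $W$ is a smallest subset of $V(G)$ that violates the inequality
\begin{equation} \label{eq:abc}
c\,\gamma(W) \le a|N[W]|+b|W|,
\end{equation}
and put $m=|W|$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\gamma(W) \le \frac m2$ and $3|N[W]| \ge km$.
\item[(b)] $\gamma(W)=\frac{m+1}{2}$ and $6|N[W]| \ge k(2m+3)+1$.
\end{itemize}
\end{lemma}
\begin{proof} The empty set satisfies (\ref{eq:abc}), so $m \ge 1$. Suppose that $|N[z] \cap W| \ge 4$ for some $z \in V(G)$, and let $W'=W \setminus N[z]$. Then $z \in N[W] \setminus N[W']$. As $W'$ satisfies (\ref{eq:abc}), we get
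\begin{equation} \label{eq:greedy}
c\,\gamma(W) \le c+c\,\gamma(W') \le c+a(|N[W]|-1)+b(|W|-4).
\end{equation}
Since $a+4b \ge c$, this contradicts the choice of $W$. Therefore $|N[z] \cap W| \le 3$ for all $z \in V(G)$. Double counting gives
\[ km \le \sum_{u \in W}|N[u]|=\sum_{z \in N[W]}|N[z] \cap W| \le 3|N[W]|. \]

The hypergraph $H_W$ is critical: if $\gamma(W \setminus \{v\})=\gamma(W)$ for some $v \in W$, then $W \setminus \{v\}$ violates (\ref{eq:abc}) too. It is also connected. Otherwise $W$ splits into non-empty sets $W_1,W_2$ with $N[W_1] \cap N[W_2]=\emptyset$, and adding (\ref{eq:abc}) for $W_1$ and $W_2$ yields (\ref{eq:abc}) for $W$. By Theorem~\ref{thm:crit} we have $\gamma(W) \le \frac{m+1}{2}$. If $\gamma(W) \le \frac m2$ then (a) holds, so assume that $\gamma(W)=\frac{m+1}{2}$.

By Theorem~\ref{thm:Ore}, the graph $G[W]$ has an isolated vertex $x$. For each $u \in W$, choose a set $L(u) \subseteq N[u]$ of size exactly $k$ that contains $u$. For $z \in N[W]$ define
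\[ e_z=\{u \in W: z \in L(u)\} \subseteq N[z] \cap W. \]
Let $H$ be the hypergraph on $W$ whose edges are the non-empty sets $e_z$. These have size at most $3$, and $\gamma(W) \le \rho(H)$. Give each edge $e$ of $H$ the weight
\[ f(e)=\frac1k\,|\{z \in N[W]: e_z=e\}|. \]
Every $u \in W$ lies in $e_z$ for exactly $k$ vertices $z$. Hence $f$ is an exact fractional edge cover, and $|f| \le \frac1k|N[W]|$. Moreover, $x \in e_x \subseteq N[x] \cap W=\{x\}$. Thus $e_x$ is a singleton, and $|f|_1 \ge \frac1k$. Proposition~\ref{pro:frac} now gives
\[ \frac{m+1}{2} \le \rho(H) \le \frac{|N[W]|}{k}+\frac m6-\frac{1}{6k}. \]
Multiplying by $6k$ and rearranging, we obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for $G$, we apply Lemma~\ref{lem:min} with $k=6$ and $(a,b,c)=(1,2,8)$ to a smallest set $W$ for which it fails. In case (a) we have
\[ |N[W]|+2m \ge 4m \ge 8\gamma(W). \]
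In case (b) we have $|N[W]| \ge 2m+3+\frac16$. As $|N[W]|$ is an integer, it is at least $2m+4$, and so
\[ |N[W]|+2m \ge 4m+4=8\gamma(W). \]
Both cases contradict the choice of $W$.
\end{proof}

\subsection{Constraints on a smallest counterexample to Proposition~\ref{pro:frac}}
Put $s_0=0$, $s_1=\frac56$ and $s_2=s_3=1$. For a hypergraph $H=(V,E)$ with edges of size at most $3$ and an exact fractional edge cover $f$, define
\[ \Phi(H,f)=\frac{|V|}{6}+\sum_{e \in E} s_{|e|}f(e). \]
The proposition asserts that $\rho(H) \le \Phi(H,f)$. Suppose that this is false. Among the counterexamples $(H,f)$ with the fewest vertices, fix one with the fewest edges. Clearly $V \ne \emptyset$.

\begin{claim} \label{cl:basic}
$H$ is connected, and $|E| \le |V|$.
\end{claim}
\begin{proof} Both $\rho$ and $\Phi$ are additive over components. So if $H$ were disconnected, one of its components would be a smaller counterexample.

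Suppose that $|E|>|V|$. Then there is a non-zero function $g:E \to \mathbb{R}$ such that $\sum_{e \ni v}g(e)=0$ for all $v \in V$. Replacing $g$ by $-g$ if necessary, we may assume that $\sum_{e} s_{|e|}g(e) \le 0$. Since edges are non-empty, $g$ takes a negative value. Let $t \ge 0$ be the largest number for which $f+tg$ is non-negative. Then $f+tg$ is an exact fractional edge cover, it vanishes on some edge, and $\Phi(H,f+tg) \le \Phi(H,f)$. Deleting that edge does not decrease $\rho$, so we obtain a counterexample with fewer edges.
\end{proof}

\begin{claim} \label{cl:union}
If $U$ is the union of $j \ge 1$ edges of $H$, then
\[ \frac{|U|}{6}+\sum_{e \subseteq U} s_{|e|}f(e)<j. \]
\end{claim}
\begin{proof} Let $f'$ be the exact fractional edge cover that $f$ induces on $H-U$. As $s_0=0$ and the sequence $s_i$ is non-decreasing, we have
\[ \Phi(H-U,f')=\frac{|V|-|U|}{6}+\sum_{e \in E}s_{|e \setminus U|}f(e) \le \Phi(H,f)-\frac{|U|}{6}-\sum_{e \subseteq U}s_{|e|}f(e). \]
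On the other hand, the minimality of $H$ gives
\[ \Phi(H,f)<\rho(H) \le j+\rho(H-U) \le j+\Phi(H-U,f'). \]
The claim follows by combining the two.
\end{proof}

Taking $U$ to be a single edge $e$, we find that
\begin{equation} \label{eq:light}
f(e)<1 \textrm{ if } |e|=1, \qquad f(e)<\frac23 \textrm{ if } |e|=2, \qquad f(e)<\frac12 \textrm{ if } |e|=3.
\end{equation}
The weights at each vertex add up to $1$. Hence every vertex has degree at least $2$, and a vertex of degree $2$ does not lie in two triples.

We call a vertex \emph{poor} if it has degree $2$ and lies in one pair and one triple. We call it \emph{rich} if it lies in a singleton or has degree at least $4$. No vertex is both poor and rich.

\begin{claim} \label{cl:poor}
If $\{u,v\}$ is an edge and $v$ is poor, then $u$ is rich.
\end{claim}
\begin{proof} Let $P=\{u,v\}$, and let $T$ be the triple containing $v$. Then $f(P)+f(T)=1$, so (\ref{eq:light}) gives $f(T)>\frac13$. If $u \in T$ then $P \subseteq T$, and Claim~\ref{cl:union} with $U=T$ gives $\frac12+1<1$, which is false. Thus $u \notin T$, and the set $U_0=T \cup P$ has $4$ vertices.

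Suppose that $u$ is not rich. Let $\mathcal{S}$ be the family of edges other than $P$ that contain $u$. It has one or two members, none of which is a singleton or equal to $T$. Their total weight is $1-f(P)=f(T)>\frac13$.

If all members of $\mathcal{S}$ are contained in $U_0$, then Claim~\ref{cl:union} with $U=U_0$ and $j=2$ gives $\frac46+1+\frac13<2$, a contradiction.

Otherwise, among the members of $\mathcal{S}$ that are not contained in $U_0$, let $S$ be one of largest weight. Put $U=T \cup S$. This set properly contains $U_0$, so $|U| \ge 5$. If $\mathcal{S}$ has a second member, then that member is contained in $U_0$ or weighs no more than $S$. In all cases, the members of $\mathcal{S}$ contained in $U$ carry at least half of the weight of $\mathcal{S}$, which is more than $\frac16$. Claim~\ref{cl:union} with $j=2$ now gives $\frac56+1+\frac16<2$, again a contradiction.
\end{proof}

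\subsection{Ruling out the counterexample}
Comparing Claim~\ref{cl:poor} with the bound $|E| \le |V|$ leaves only two possible forms for $H$.

\begin{claim} \label{cl:two}
Either $H$ is a graph cycle, or $H$ is $3$-uniform and all its degrees are $3$.
\end{claim}
\begin{proof} Let each edge distribute one unit of charge among its vertices. A pair that contains a poor vertex gives $\frac23$ to that vertex and $\frac13$ to the other one, which is rich by Claim~\ref{cl:poor}. Every other edge divides its unit equally. Note that a vertex receives at least $\frac13$ from each edge containing it. We now go over the types of vertices.
\begin{itemize}
\item A rich vertex receives at least $\frac43$. This is clear if its degree is at least $4$. Otherwise it receives $1$ from a singleton and at least $\frac13$ from a second edge.
\item A poor vertex receives exactly $\frac23+\frac13=1$.
\item Any other vertex has degree $2$ or $3$, lies in no singleton, and receives $\frac12$ from each pair containing it. If its degree is $2$ then both of its edges are pairs, and it receives exactly $1$. If its degree is $3$ then it receives at least $1$, with equality only if all three edges are triples.
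\end{itemize}
Thus every vertex receives at least $1$. The total charge is $|E|$, which is at most $|V|$ by Claim~\ref{cl:basic}, so every vertex receives exactly $1$. Hence there is no rich vertex, and by Claim~\ref{cl:poor} there is no poor vertex either. So the edges at any vertex are either two pairs or three triples. No edge can contain vertices of both kinds, and $H$ is connected. Therefore all vertices are of the same kind, and the claim follows.
\end{proof}

If $H$ is a cycle, then $|f|=\frac12|V|$ and $|V| \ge 3$, so
\[ \rho(H) \le \frac{|V|+1}{2} \le \frac{2|V|}{3}=\Phi(H,f). \]
If $H$ is $3$-uniform with all degrees $3$, then $|f|=\frac13|V|$, and Lemma~\ref{lem:reg} gives
\[ \rho(H) \le \frac{|V|}{2}=\Phi(H,f). \]
In neither case is $(H,f)$ a counterexample. This proves Proposition~\ref{pro:frac}, and with it Theorem~\ref{thm:main}. \qed

\section{The extremal graphs}
For the coefficients $(a,b,c)=(1,2,8)$, the condition $a+4b \ge c$ holds with room to spare. This allows us to identify the cases of equality in the two-part bound.

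\begin{theorem} \label{thm:eq}
Let $G$ be a graph on $n$ vertices with minimum degree at least $5$, and let $V_1,V_2$ be a partition of $V(G)$. Then $\gamma(V_1)+\gamma(V_2)=\frac n2$ if and only if every component of $G$ is a graph as in Example~\ref{ex:eight}, with $A \subseteq V_1$ and $B \subseteq V_2$.
\end{theorem}
\begin{proof} The condition is sufficient by Example~\ref{ex:eight}. Conversely, assume that $\gamma(V_1)+\gamma(V_2)=\frac n2$. By Theorem~\ref{thm:main} this forces $8\gamma(V_i)=n+2|V_i|$ for $i=1,2$.

Suppose that $|N[z] \cap V_i| \ge 4$ for some $z$ and $i$. Applying Theorem~\ref{thm:main} to $V_i \setminus N[z]$, as in (\ref{eq:greedy}), we get
\[ 8\gamma(V_i) \le 8+(n-1)+2(|V_i|-4)<n+2|V_i|, \]
which is impossible. Since closed neighborhoods have size at least $6$, each of them contains exactly three vertices from each part. Thus $G[V_1]$ and $G[V_2]$ are disjoint unions of cycles, and the edges between the parts form a $3$-regular bipartite graph. In particular $|V_1|=|V_2|=\frac n2$, and so $\gamma(V_i)=\frac12|V_i|$.

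A cycle of length $\ell$ can be dominated by $\lceil \ell/3 \rceil$ of its vertices. This number is $\frac\ell2$ for $\ell=4$, and is less than $\frac\ell2$ for every other $\ell \ge 3$. Hence all cycles of $G[V_1]$ and $G[V_2]$ have length $4$.

Suppose that a vertex $z \notin V_i$ has neighbors in $j \ge 2$ cycles of $G[V_i]$. In each of these cycles, choose the vertex opposite to a neighbor of $z$. Together with $z$, the chosen vertices dominate the $j$ cycles. As $j+1<2j$, this gives $\gamma(V_i)<\frac12|V_i|$, a contradiction. So for every vertex, its three neighbors in the other part lie on one cycle.

Let $A$ be the vertex set of a cycle of $G[V_1]$. Any two $3$-subsets of $A$ intersect, so any two vertices of $V_2$ with neighbors in $A$ have a common neighbor there. They therefore lie on the same cycle of $G[V_2]$. Let $B$ be the vertex set of this cycle. All edges leaving $A$ go to $B$, and by symmetry all edges leaving $B$ go to $A$. Hence $A \cup B$ spans a component of $G$. The edges between $A$ and $B$ form a $3$-regular bipartite graph, that is, $K_{4,4}$ minus a perfect matching, as required.
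\end{proof}

\section{Minimum degrees three and four}
For $\delta=3$ and $\delta=4$, the constants $\frac23$ and $\frac47$ in Conjecture~\ref{con:TV} coincide with those obtained from Theorem~\ref{thm:CM}. Lemma~\ref{lem:min} shows that both can be lowered.

\begin{theorem} \label{thm:34}
Let $G$ be a graph on $n$ vertices, let $W \subseteq V(G)$, and let $V_1,V_2$ be a partition of $V(G)$.
\begin{itemize}
\item[(i)] If the minimum degree is at least $3$, then $11\gamma(W) \le 2|N[W]|+3|W|$. Consequently $\gamma(V_1)+\gamma(V_2) \le \frac{7}{11}n$.
\item[(ii)] If the minimum degree is at least $4$, then $39\gamma(W) \le 7|N[W]|+8|W|$. Consequently $\gamma(V_1)+\gamma(V_2) \le \frac{22}{39}n$.
\end{itemize}
\end{theorem}
\begin{proof} In each part the second statement follows by adding the first one for $V_1$ and $V_2$. To prove the first statement, we take a smallest set $W$ violating it, put $m=|W|$ and $p=|N[W]|$, and reach a contradiction in both cases of Lemma~\ref{lem:min}. Note that $m$ is odd in case (b).

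(i) Take $k=4$ and $(a,b,c)=(2,3,11)$. In case (a),
\[ 2p+3m \ge \tfrac{17}{3}m \ge \tfrac{11}{2}m \ge 11\gamma(W). \]
In case (b) we have $6p \ge 8m+13$, and by parity $3p \ge 4m+7$. If $m=1$ then $p \ge 4$, so $2p+3m \ge 11=11\gamma(W)$. If $m=3$ then $p \ge 7$, so $2p+3m \ge 23>11\gamma(W)$. If $m \ge 5$ then
\[ 2p+3m \ge \frac{17m+14}{3} \ge \frac{11(m+1)}{2}=11\gamma(W). \]

(ii) Take $k=5$ and $(a,b,c)=(7,8,39)$. In case (a),
\[ 7p+8m \ge \tfrac{59}{3}m \ge \tfrac{39}{2}m \ge 39\gamma(W). \]
In case (b) we have $3p \ge 5m+8$. If $m=1$ then $p \ge 5$, so $7p+8m \ge 43>39\gamma(W)$. If $m=3$ then $p \ge 8$, so $7p+8m \ge 80>39\gamma(W)$. If $m \ge 5$ then
\[ 7p+8m \ge \frac{59m+56}{3} \ge \frac{39(m+1)}{2}=39\gamma(W). \qedhere \]
\end{proof}

We do not claim that $\frac{7}{11}$ and $\frac{22}{39}$ are optimal, and we leave open the determination of the best constants for these two degrees.

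\end{document}
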